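# Control and stabilization of degenerate wave equations in higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $u_{tt}-\operatorname{div}(a\nabla u)+bu_t=0$ in an arbitrary smooth bounded domain of $\mathbb R^N$, $N\ge2$, where $a$ vanishes at the boundary to an order $\alpha\in\,]0,2[$. When $a$ is a smooth positive multiple of $\operatorname{dist}^\alpha$, we prove that the energy decays exponentially if and only if the damping is positive on the whole boundary and meets every ray. If the damping only meets every ray and every geodesic of a metric induced by $a$ on the boundary, we obtain the optimal rate $t^{-2(2-\alpha)/\alpha}$. We also show that observing frequencies up to $\lambda$ takes a time of order $\lambda^{\alpha/(2-\alpha)}$. For a much larger class of $C^1$ coefficients and any open observation set, we prove a spectral inequality with the sharp exponent $2/(2-\alpha)$. It yields the energy decay rate $(\log t)^{-(2-\alpha)}$ for every damping, and the null controllability of the degenerate heat equation for $\alpha<1$. Examples in the ball show that neither conclusion can be improved.

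## 1. Introduction

Waves whose speed vanishes at the boundary appear in the study of shallow water near a shore [27] and in the acoustics of gaseous planets [12]. The basic model is
$$u_{tt}-\operatorname{div}(a\nabla u)=0\quad\text{in }]0,\infty[\times\Omega,\tag{1.1}$$
where $a$ is positive in $\Omega$ and behaves like $d^\alpha$, with $d$ the distance to $\Gamma=\partial\Omega$.

In one space dimension, Alabau-Boussouira, Cannarsa and Leugering [1] proved that (1.1) can be exactly controlled and exponentially stabilized from the nondegenerate endpoint whenever $\mu_a=\sup x|a'|/a<2$. Gueye [14] treated controls at the degenerate endpoint. For nondegenerate equations, on the other hand, there is a theory in every dimension. Geometric control gives exponential decay [5], any damping gives logarithmic decay [19], and the heat equation is null controllable from any open set [20]. The purpose of this paper is to find the counterparts of these three theorems for (1.1).

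In higher dimension, Cannarsa, Martinez and Vancostenoble [11] treated parabolic equations in planar domains when only the normal diffusion degenerates. For isotropic degeneracy, as in (1.1), the closest results concern a square. Null controllability of the heat equation with $a=x_2^\alpha$ is proved there for $\alpha<1$ in [28], and the case $\alpha\ge1$ is analysed in [29], both by separation of variables. Optimal logarithmic decay under a boundary feedback is obtained on the square in [31]. De Hoop, Kykkänen and Trélat [13] observe waves for the related gas giant metrics from the whole boundary, and point out that localized observation fails in general. A spectral inequality is known in one dimension [9], and one for degenerate operators in general domains is asked for in [16].

The new phenomenon for $N\ge2$ is the presence of edge waves. At frequency $\lambda$ they live at distance $\lambda^{-2/(2-\alpha)}$ from $\Gamma$ and move along it with speed $\lambda^{-\alpha/(2-\alpha)}$. They rule out exact controllability from any region that stays away from a point of $\Gamma$. If $a=\kappa d^\alpha$, their motion is governed by the boundary metric
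$$h=\kappa^{-2/(2-\alpha)}h_{\rm eucl}.$$
For the damped equation
$$u_{tt}-\operatorname{div}(a\nabla u)+bu_t=0\tag{1.2}$$
we obtain the following rates (Theorem 4.2). The last two refer to data in the domain of the generator.

| The set $\{b>0\}$ | Energy decay | Sharpness |
|---|---|---|
| meets every ray and contains $\Gamma$ | $e^{-ct}$ | the condition is necessary |
| meets every ray and every geodesic of $(\Gamma,h)$ | $t^{-2(2-\alpha)/\alpha}$ | optimal whenever $\Gamma\not\subset\operatorname{supp}b$ |
| is nonempty | $(\log t)^{-(2-\alpha)}$ | optimal in the ball |

These rates come from two estimates. Theorem 3.4 is a resolvent estimate under the geometric conditions, and it also gives the observability time at frequency $\lambda$ (Theorem 3.8). Theorem 3.1 is a spectral inequality that needs no structure on $a$ beyond the direct analogue of the assumption of [1]. It implies that the degenerate heat equation is null controllable from any open set, in any smooth domain, throughout the weakly degenerate range (Theorem 3.9). This fails in general in the strongly degenerate range.

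Similar exponents are known for Baouendi–Grushin operators. We refer to [7] for null controllability, to [21, 4] for resolvent estimates and decay rates on model geometries, and to [18] for logarithmic decay with analytic coefficients. Our proofs use neither separation of variables nor analyticity of $a$. We borrow the Hardy inequality and the multiplier $xu_x$ from [1], the elliptic extension from [20], and the use of defect measures from [19]. There are two new ingredients. The first is a tangential commutator that handles all boundary scales at once, the multiplier $xu_x$ showing that a fixed share of the boundary energy is tangential. The second is a Carleman weight that reaches the distance $\lambda^{-2/(2-\alpha)}$ from $\Gamma$ without loss. One term of the Carleman estimate has no sign, and we control it through analyticity in an auxiliary variable, in the spirit of [25].

Section 2 contains the assumptions, the function spaces and the definition of rays. Section 3 deals with observability, its failure, and controllability. Section 4 deals with stabilization.

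## 2. Assumptions and preliminaries

### 2.1 Assumptions

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$. Its points are denoted by $z$. Fix $\alpha\in\,]0,2[$ and set
$$\sigma=\frac{\alpha}{2-\alpha},\qquad\text{so that}\qquad 1+\sigma=\frac2{2-\alpha}.$$
The coefficient $a\in C(\overline\Omega)$ is positive in $\Omega$ and satisfies one of the following assumptions.

**(A)** $a\in C^1(\Omega)$, and $a\ge c\,d^\alpha$ and $d\,|\nabla a|\le Ca$ in $\Omega$ for some $c,C>0$.

**(B)** $a\in C^\infty(\Omega)$, and $a=\kappa\,d^\alpha$ near $\Gamma$ with $\kappa\in C^\infty(\overline\Omega)$ positive.

**Remark 2.1.** Clearly (B) implies (A). Let $\mu_a$ be the supremum of $d|\nabla a|/a$ near $\Gamma$, as in [1]. Integration along normals shows that (A) holds whenever $\mu_a\le\alpha$. Under (A) the coefficient may oscillate, vanish on part of $\Gamma$ only, or vanish to a variable order.

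### 2.2 Function spaces

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|u|_a^2=\int_\Omega a|\nabla u|^2$. Let $V$ be the completion of $C_c^\infty(\Omega)$ for the norm $(\|u\|^2+|u|_a^2)^{1/2}$. The associated nonnegative self-adjoint operator is
$$Pu=-\operatorname{div}(a\nabla u),\qquad D(P)=\{u\in V:\ \operatorname{div}(a\nabla u)\in L^2(\Omega)\}.$$
Under (B) this gives the boundary conditions of [1]. For $\alpha<1$ it is the Dirichlet condition. For $\alpha\ge1$ a logarithmic cut-off shows that $C^\infty(\overline\Omega)\subset V$, and it is the zero flux condition.

**Proposition 2.2.** *Assume (A). For all small $\delta>0$ and all $u\in V$,*
$$\|u\|^2\le C\|u\|^2_{L^2(d>\delta)}+C\delta^{2-\alpha}|u|_a^2 .\tag{2.1}$$

*Proof.* Hardy's inequality $\int_0^\infty|v|^2\le4\int_0^\infty x^2|v'|^2$ holds for $v$ with bounded support (see [1]). Applied to a cut-off of a function $w$, it gives
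$$\int_0^\delta|w|^2\le C\int_\delta^{2\delta}|w|^2+C\delta^{2-\alpha}\int_0^{2\delta}x^\alpha|w'|^2 .\tag{2.2}$$
Use this on each normal to $\Gamma$. ∎

Hence $V$ embeds compactly in $L^2(\Omega)$ and $P$ has discrete spectrum. Its kernel contains at most the constants. We denote by $V_\lambda$ the span of the eigenfunctions with eigenvalue at most $\lambda^2$.

### 2.3 Rays and boundary geodesics

Assume (B). Let $y\in\Gamma$ be the point nearest to $z$, and let $J(d,y)$ be the Jacobian of the normal coordinates $(d,y)$, so that $J(0,y)=1$. Set
$$x=\kappa(y)^{-1/(2-\alpha)}\int_0^dJ(t,y)\,dt,\qquad dy=\kappa(y)^{1/(2-\alpha)}dS(y).$$
Then $(x,y)\in[0,x_0]\times\Gamma$ are smooth coordinates near $\Gamma$, and $dz=dx\,dy$. Since $d=\kappa(y)^{1/(2-\alpha)}x+O(x^2)$, the symbol $p=a|\zeta|^2$ becomes
$$p=x^\alpha\big(\xi^2+|\eta|_h^2+xR(x,y;\xi,\eta)\big).\tag{2.3}$$
Here $h=\kappa^{-2/(2-\alpha)}h_{\rm eucl}$, and $R$ is a quadratic form in $(\xi,\eta)$ with coefficients smooth up to $x=0$.

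Let $(\cdot,\cdot)$ and $|\cdot|_0$ be the scalar product and norm of $L^2(\Gamma,dy)$, and let $|\cdot|_1$ be the norm of $H^1(\Gamma)$. Let $L\ge0$ be the operator defined by $(Lw,w)=\int_\Gamma|d_yw|_h^2\,dy$. For $v$ supported in $\{x<x_0\}$ we have $\int a\nabla u\cdot\nabla\bar v=\int x^\alpha e_x(u,v)\,dx$, where
$$e_x(u,v)=(u_x,v_x)+(Lu,v)+x\big[(R_0u_x,v_x)+(R_1u,v_x)+(u_x,R_1v)+(R_2u,v)\big].\tag{2.4}$$
Each $R_j=R_j(x)$ is a differential operator of order $j$ on $\Gamma$, smooth in $x\in[0,x_0]$, and $R_0,R_2$ are symmetric.

Consider the integral curves of $\frac12H_p$ on $\Sigma=\{p=1\}\subset T^*\Omega$. For bounded $\eta$ and small $x$, the equation $p=1$ has two roots
$$\xi_\pm=\pm x^{-\alpha/2}+\rho_\pm(x,y,\eta),$$
where $\rho_\pm$ and its derivatives in $(y,\eta)$ are $O(x^{\alpha/2}+x^{1-\alpha/2})$. On the sheet $\xi=\xi_\pm$ the curves satisfy
$$\dot x=\pm x^{\alpha/2}(1+o(1)),\qquad \frac{dy}{dx}=-\partial_\eta\rho_\pm,\qquad\frac{d\eta}{dx}=\partial_y\rho_\pm .$$
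The Cauchy–Lipschitz theorem applies to the last two equations up to $x=0$. So each $(y,\eta)\in T^*\Gamma$ is the endpoint of exactly one incoming curve and the starting point of exactly one outgoing curve. Both depend continuously on $(y,\eta)$, and both reach $\Gamma$ in finite time because $\alpha<2$ (compare [12]).

A *ray* is obtained by continuing each incoming curve by the outgoing curve with the same $(y,\eta)$. By (2.3), $|\frac d{dt}|\eta|_h|\le C$ near $\Gamma$, so $\eta$ stays bounded in bounded time. Hence every curve that reaches $\Gamma$ does so in the way just described, reflections do not accumulate, and rays are defined for all $t\in\mathbb R$.

For a relatively open set $\omega\subset\overline\Omega$ we consider two conditions.

**(G1)** Every ray meets $\omega$.

**(G2)** Every geodesic of $(\Gamma,h)$ meets $\omega$.

No uniform time is required in (G1). If $N=2$, (G2) says that $\omega$ meets each component of $\Gamma$.

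**Example 2.3.** Let $\Omega$ be the unit ball and $a=(1-|z|^2)^\alpha$. Angular momentum is conserved, so a ray either crosses the centre or keeps turning around it in a fixed plane. The geodesics of $h$ are great circles. Thus every neighbourhood of $\overline\Omega\cap\{z_1=0\}$, however thin, satisfies (G1) and (G2).

## 3. Observability

### 3.1 Well-posedness

Let $\mathcal H=(V/\ker P)\times L^2(\Omega)$, with norm $(|u|_a^2+\|v\|^2)^{1/2}$. By the spectral theorem, (1.1) generates a unitary group on $\mathcal H$. In particular the energy $E_u=\frac12(|u|_a^2+\|u_t\|^2)$ is conserved.

### 3.2 Observability from an arbitrary open set

**Theorem 3.1.** *Assume (A), and let $\omega\subset\Omega$ be open and nonempty. There is $C>0$ such that*
$$\|u\|\le C\exp\big(C\lambda^{2/(2-\alpha)}\big)\,\|u\|_{L^2(\omega)}\qquad\forall\lambda\ge1,\ \forall u\in V_\lambda .\tag{3.1}$$

In this subsection only, $x=d(z)$ and $y$ is the nearest boundary point. Integrals near $\Gamma$ are taken with respect to $dx\,dS(y)\,ds$, where $s$ is an auxiliary real variable, and $\nabla$ is the gradient in $z$. Write $|\nabla W|^2=W_x^2+\gamma_x(d_yW)$. Let $\Delta_x$ be the symmetric operator on $L^2(\Gamma,dS)$ with quadratic form $-\int\gamma_x(d_yW)\,dS$. Set
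$$q=1/a,\qquad Q=\partial_x^2+\Delta_x+q\,\partial_s^2,\qquad\mathcal G(W)=|\nabla W|^2+qW_s^2 .$$
By (A), $q\le Cx^{-\alpha}$ and $|\nabla q|\le Cq/x$.

Let $\lambda$ be large and $\ell=c_0\lambda^{-1-\sigma}$. If $c_0\le1$ is fixed small enough, (2.1) and (A) give
$$\|v\|\le C\|v\|_{L^2(d>2\ell)},\qquad\|v\|_{H^1(d>\ell)}\le C\ell^{-1}\|v\|\qquad\forall v\in V_\lambda.\tag{3.2}$$
Fix an even integer $m\ge4$ and $\theta\in\,]0,\alpha/2]$ with $\theta<1-\frac\alpha2-\frac1m$. For $K\ge1$ and $\ell\le x\le x_0$, define
$$\tau=K/\ell,\qquad\varrho=(\lambda/\tau)^{m/(m-1)},\qquad r=(x+\varrho)^{1/m},\qquad Z=\tau r^{m-1}.$$
Our weight is $\phi=\Phi(x)-\Psi(s)$, where
$$\Psi(s)=\tau s^m,\qquad\Phi(\ell)=0,\qquad\Phi'(x)=\tau\big(1+x^\theta-\tfrac12(\ell/x)^\theta\big).$$
Until $K$ is fixed, constants do not depend on $\lambda$, $K$, or the number $\varepsilon$ below. We have
$$\tau/2\le\Phi'\le2\tau,\qquad x\Phi''\asymp\tau\big(x^\theta+(\ell/x)^\theta\big),\qquad|\Phi'''|\le C\Phi''/x .$$
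Moreover $Z\le\tau x^{1-1/m}+\lambda$, $\lambda\le K^{-1}\tau\ell^{\alpha/2}$ and $x^{-1}=K^{-1}\tau\ell/x$. So, given $\varepsilon>0$, for $x_0$ small and $K$ large we have $r\le\frac12$ and
$$x^{-\alpha/2}Z+x\Phi'+x^{-1}\le\varepsilon\,x\Phi''\le C\varepsilon\,\Phi'\qquad(\ell\le x\le x_0).\tag{3.3}$$
Since $r\ge x^{1/m}\ge x^{1-\alpha/2}$, we also have, for $|s|\le2r$,
$$|\Psi'|\le CZ,\qquad0\le q\Psi''\le Cx^{-\alpha}Z/r\le Cx^{-1-\alpha/2}Z .\tag{3.4}$$

**Lemma 3.2.** *If $\varepsilon$ is small, every real $W\in H^2$ with compact support in $\{\ell<x<x_0,\ |s|<2r\}$ satisfies*
$$\int\Phi''\big(\mathcal G(W)+\Phi'^2W^2\big)\le C\int\big|e^\phi Q(e^{-\phi}W)\big|^2+C\int\Phi'x^{-1-\alpha}W_s^2 .$$

*Proof.* Put $X=-2\Phi'\partial_x+2q\Psi'\partial_s$ and $v=\Phi'^2+q\Psi'^2$. Then
$$e^\phi Q(e^{-\phi}W)=(Q+v)W+\big(X-\tfrac32\Phi''\big)W+\big(\tfrac12\Phi''+q\Psi''\big)W .$$
Integration by parts gives
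$$2\int(Q+v)W\,\big(X-\tfrac32\Phi''\big)W=\int\Phi''\big(4W_x^2+\mathcal G(W)+3\Phi'^2W^2\big)-2\int\Phi'q_xW_s^2+\int\mathcal R,$$
where
$$\begin{aligned}\mathcal R={}&2q\Psi''\big(\mathcal G(W)-2qW_s^2\big)-4\Psi'W_s\,\nabla q\cdot\nabla W-2\Phi'(\partial_x\gamma_x)(d_yW)+3\Phi'''WW_x\\&+\big[2\Phi'q_x\Psi'^2-\Phi''q\Psi'^2-2q\Psi''(v+2q\Psi'^2)\big]W^2 .\end{aligned}$$
By (3.3) and (3.4),
$$q\Psi''+x^{-1}q^{1/2}|\Psi'|+\Phi'\le C\varepsilon\Phi'',\qquad q^{1/2}|\Psi'|+x^{-1}\le C\varepsilon\Phi'.$$
Hence $|\mathcal R|\le C\varepsilon\Phi''(\mathcal G(W)+\Phi'^2W^2)$ and $(\frac12\Phi''+q\Psi'')^2\le C\varepsilon\Phi''\Phi'^2$. These terms can be absorbed, and $|q_x|\le Cx^{-1-\alpha}$. ∎

*Proof of Theorem 3.1.* We may assume that $\lambda$ is large, $u$ is real and $\|u\|=1$. Set
$$U(s)=\frac{\sinh(s\sqrt P)}{\sqrt P}\,u\in V_\lambda,\qquad F=e^{-\Psi}U .$$
Then $U_{ss}+\operatorname{div}(a\nabla U)=0$, so $|QU|\le Cx^{-1}|\nabla U|$ near $\Gamma$. For complex $s$ we have $\|U(s)\|+\|U_s(s)\|\le(1+|s|)e^{\lambda|\operatorname{Re}s|}$. For real $s$ we have $\|U(s)\|\ge|s|$.

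We write $\mathrm{negl}$ for any quantity that is $O(\ell^k)$ for all $k$ as $\lambda\to\infty$, with $K$ and $x_0$ fixed. Since $1-\frac\alpha2-\frac1m>0$, the number $\tau\varrho$ grows like a positive power of $1/\ell$. Thus $e^{-\tau\varrho}=\mathrm{negl}$.

Call $\{\ell<x<x_0,\ s^m\ge8r^m\}$ the *tail*. There $\Phi\le2\tau x\le\tau s^m/4$ and $\lambda|s|\le\tau s^m/4$, so $e^{\phi+\lambda|s|}\le e^{-\tau s^m/2}$ with $s^m\ge8\varrho$. By (3.2), the integral of $e^{2\phi}(U^2+U_s^2+|\nabla U|^2)$ over the tail is negligible.

*Step 1: frequency localization in $s$.* We claim that, uniformly in $x\in[\ell,x_0]$,
$$\int_{\mathbb R\times\Gamma}F_s^2\le CZ^2\int_{\mathbb R\times\Gamma}F^2+e^{-2\Phi(x)}\,\mathrm{negl}.\tag{3.5}$$
For real $s$ we have $\operatorname{Re}(s\pm ir)^m\ge s^m/2-Cr^m$ and $\lambda|s|\le\tau s^m/4+C\tau\varrho$. With (3.2) and the trace inequality, this gives
$$\|F(s\pm ir,x,\cdot)\|_{L^2(\Gamma)}\le C\ell^{-1}(1+|s|)\,e^{-\tau s^m/4+C\tau r^m}.$$
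Let $\widehat F(\nu)$ be the Fourier transform of $F$ in $s$. Shifting the contour and using Plancherel's theorem, we obtain
$$\int e^{2r|\nu|}\|\widehat F(\nu)\|_{L^2(\Gamma)}^2\,d\nu\le C\ell^{-2}e^{C_1\tau r^m},$$
where $C_1$ depends only on $m$. Since $rZ=\tau r^m$, for $|\nu|\ge(C_1+5)Z$ we have
$$\nu^2\le2r^{-2}e^{2r|\nu|}e^{-(C_1+5)\tau r^m}.$$
These frequencies therefore contribute at most $C\ell^{-3}e^{-5\tau r^m}\le C\ell^{-3}e^{-2\Phi}e^{-\tau\varrho}$ to $\int F_s^2$. The other frequencies give the first term of (3.5).

*Step 2: the Carleman estimate.* Let $\chi=\chi_0(x)\chi_1(s^m/r^m)$. Here $\chi_0\in C_c^\infty(]\ell,x_0[)$ equals $1$ on $[2\ell,x_0/2]$, with $|\chi_0^{(j)}|\le C\ell^{-j}$ on $[\ell,2\ell]$. The function $\chi_1$ equals $1$ on $[0,8]$ and vanishes on $[15,\infty[$. We apply Lemma 3.2 to $W=\chi e^\phi U$.

Outside the tail, $W=\chi_0e^\Phi F$. So (3.5) and (3.3) give
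$$\int\Phi'x^{-1-\alpha}W_s^2\le C\int\Phi'x^{-1-\alpha}Z^2W^2+\mathrm{negl}\le C\varepsilon^2\int\Phi''\Phi'^2W^2+\mathrm{negl}.$$
Next,
$$|e^\phi Q(\chi U)|\le Cx^{-1}\big(|\nabla W|+\Phi'|W|\big)+Ce^\phi\big(x^{-1}|\chi_xU|+|[Q,\chi]U|\big).$$
The first term is absorbed because $x^{-2}\le\varepsilon\Phi''$. We now fix $\varepsilon$ and $x_0$. The second term is supported in the union of the tail, $\{x\le2\ell\}$ and $\{x\ge x_0/2\}$. Put
$$I=\int_{\mathbb R}\|F(s)\|^2ds,\qquad\mathcal O=\|U\|_{H^1(]-1,1[\times\{d>x_0/2\})}.$$
Using (3.2) on $\{x\le2\ell\}$ for each fixed $s$, we obtain
$$\int\Phi''\Phi'^2W^2\le C\ell^{-4}e^{2\Phi(2\ell)}I+e^{C\tau}\mathcal O^2+\mathrm{negl}.$$
For $x\ge2\ell$,
$$\Phi''\Phi'^2e^{2\Phi}\ge cK^3\ell^{-4}(\ell/x)^{1+\theta}e^{x/\ell-2}e^{2\Phi(2\ell)}\ge c'K^3\ell^{-4}e^{2\Phi(2\ell)}.$$
The first inequality in (3.2), again for each $s$, gives $I\le C\int_{x>2\ell}\chi^2F^2+C\mathcal O^2+\mathrm{negl}$. Altogether,
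$$I\le CK^{-3}I+e^{C\tau}\mathcal O^2+\mathrm{negl}.$$
Fix $K$ so that $CK^{-3}\le\frac12$. Since $I\ge\int s^2e^{-2\tau s^m}ds=c\tau^{-3/m}$, we conclude that $\mathcal O\ge e^{-C\tau}$ for large $\lambda$.

*Step 3: the interior.* Choose a connected open set $\Omega'\Subset\Omega$ that contains $\{d\ge x_0/2\}$ and meets $\omega$. In $]-2,2[\times\Omega'$ the equation for $U$ is uniformly elliptic with Lipschitz coefficients, and $U(0)=0$, $U_s(0)=u$. The classical Hölder stability of the elliptic Cauchy problem [20, 2] gives $\vartheta\in\,]0,1[$ such that
$$\mathcal O\le C\|U\|_{H^1(]-2,2[\times\Omega')}^{1-\vartheta}\|u\|_{L^2(\omega)}^\vartheta\le Ce^{C\lambda}\|u\|_{L^2(\omega)}^\vartheta .$$
As $\tau$ is a fixed multiple of $\lambda^{1+\sigma}$, (3.1) follows. ∎

**Corollary 3.3.** *Under the same assumptions, for all $\lambda\in\mathbb R$ and $u\in D(P)$,*
$$\|u\|\le Ce^{C|\lambda|^{1+\sigma}}\big(\|(P-\lambda^2)u\|+\|u\|_{L^2(\omega)}\big).$$

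*Proof.* Apply (3.1) to the projection of $u$ on $V_{|\lambda|+1}$. The remainder has norm at most $\|(P-\lambda^2)u\|$. ∎

### 3.3 Observability under geometric conditions

We return to the coordinates of Section 2.3.

**Theorem 3.4.** *Assume (B). Let $b\ge0$ be Lipschitz on $\overline\Omega$, and suppose that $\omega=\{b>0\}$ satisfies (G1) and (G2). There is $C>0$ such that, for all $\lambda\ge1$, $\epsilon\in\{0,1\}$ and $u\in D(P)$,*
$$\|u\|\le C\lambda^{\sigma-1}\|(P-\lambda^2+i\epsilon\lambda b)u\|+C\|\sqrt b\,u\|.\tag{3.6}$$

We shall use one identity twice. Let $\chi\in C_c^\infty([0,x_0[)$ take values in $[0,1]$ and equal $1$ near $0$. Let $A$ be a self-adjoint smoothing operator on $L^2(\Gamma,dy)$. The map $u\mapsto\chi Au$ preserves $C_c^\infty(\Omega)$ and is bounded in the norm of $V$, so it preserves $V$. Testing the equation $(P-\lambda^2)u=F$ against $\chi Au$ gives
$$\operatorname{Im}\int\chi F\,\overline{Au}=\int\chi x^\alpha\operatorname{Im}e_x(u,Au)\,dx+\operatorname{Im}\int a\,\nabla u\cdot\nabla\chi\;\overline{Au}.\tag{3.7}$$
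By (2.4),
$$2\operatorname{Im}e_x(u,Au)=(i[L,A]u,u)+x\big\{(i[R_0,A]u_x,u_x)+2\operatorname{Im}([A,R_1]u,u_x)+(i[R_2,A]u,u)\big\}.\tag{3.8}$$
Below, $\lambda$, $u$ and $F$ denote sequences whose index is omitted.

**Lemma 3.5.** *Assume (B), and let $\omega$ satisfy (G1). Suppose that $\lambda\to\infty$, $\|u\|=1$, $\|(P-\lambda^2)u\|=o(\lambda)$, and $u\to0$ in $L^2_{\rm loc}(\omega\cap\Omega)$. Then $u\to0$ in $L^2_{\rm loc}(\Omega)$.*

*Proof.* We have $|u|_a\le C\lambda$. Let $\mu$ be the semiclassical measure on $T^*\Omega$ of a subsequence, at scale $1/\lambda$. By the standard theory [30, Ch. 5], $\mu$ is carried by $\Sigma$ and satisfies $H_p\mu=0$. Its projection on $\Omega$ is the local weak limit of $|u|^2dz$. We show that $\mu$ is also invariant under reflection.

Let $c\in C_c^\infty(T^*\Gamma)$ be real, and let $A$ be a self-adjoint semiclassical quantization of $c$. On $L^2(\Gamma)$ we have $[L,A]=O(\lambda)$ and $[R_j,A]=O(\lambda^{j-1})$. So (3.8) gives
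$$|\operatorname{Im}e_x(u,Au)|\le C\lambda\big(|u|_0^2+x\lambda^{-2}|u_x|_0^2\big).$$
Use (3.7) with $\chi_\delta(x)=\chi(x/\delta)$, divide by $\lambda$, and let $\lambda\to\infty$. The last term of (3.7) is supported in a compact subset of $\Omega$, and we obtain
$$\Big|\int\big(\tfrac12H_p\chi_\delta\big)\,c(y,\eta)\,d\mu\Big|\le C(\delta^\alpha+\delta).\tag{3.9}$$

Let $O\Subset T^*\Gamma$ be an open set containing $\operatorname{supp}c$. For small $x$, the outgoing and incoming curves attached to the points of $O$ form two flow boxes in $\Sigma$. For small $\delta$ these contain the support of the integrand in (3.9). Since $H_p\mu=0$, in these boxes $\mu=\nu_+\otimes dt$ and $\mu=\nu_-\otimes dt$, where $\nu_\pm$ are Radon measures on $O$. Along an outgoing curve $\chi_\delta$ goes from $1$ to $0$, and along an incoming curve it goes from $0$ to $1$. So the integral in (3.9) tends to $\int c\,d\nu_--\int c\,d\nu_+$ as $\delta\to0$. Hence $\nu_+=\nu_-$.

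It follows that $\operatorname{supp}\mu$ is a union of rays. Every ray meets $\omega\cap\Omega$, over which $\mu$ vanishes. Thus $\mu=0$. ∎

*Proof of Theorem 3.4.* For bounded $\lambda$, (3.6) follows from Corollary 3.3. So, if (3.6) fails, there is a sequence such that
$$\lambda\to\infty,\qquad\|u\|=1,\qquad\|\sqrt b\,u\|\to0,\qquad\|f\|=o(\lambda^{1-\sigma}),$$
where $f=(P-\lambda^2+i\epsilon\lambda b)u$. Taking the imaginary part of $\int f\bar u$ gives
$$\epsilon\lambda\|\sqrt b\,u\|^2\le\|f\|.\tag{3.10}$$
The function $F=(P-\lambda^2)u=f-i\epsilon\lambda bu$ is $o(\lambda)$ in $L^2$. Hence $|u|_a^2=\lambda^2+o(\lambda)$ and $\|Pu\|\le2\lambda^2$.

By Lemma 3.5, $u\to0$ in $L^2$ on compact subsets of $\Omega\cup\omega$. Let $\varphi$ be smooth with compact support in $\Omega\cup\omega$. Testing $Pu$ against $\varphi^2u$ gives
$$\int a\varphi^2|\nabla u|^2\le2\|Pu\|\,\|\varphi^2u\|+C=o(\lambda^2).\tag{3.11}$$
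Thus the energy concentrates on $\Gamma$, and
$$\int\chi\,x^{1+\alpha}\big(|u_x|_0^2+|u|_1^2\big)\,dx=o(\lambda^2).\tag{3.12}$$
By (3.11) and (3.12), all terms below that contain $\chi'$ or one of the $R_j$ are $o(\lambda^2)$.

By (G2) and the compactness of $S^*\Gamma$, there are $S>0$ and a real $\beta\in C_c^\infty(\omega\cap\Gamma)$ such that the mean of $\beta^2$ over every geodesic of length $S$ is at least $1$. We fix $\chi$ so that $\operatorname{supp}\chi\times\operatorname{supp}\beta\subset\omega$.

*Step 1: a fixed share of the energy is tangential.* Set
$$\mathcal N=\int\chi x^\alpha|u_x|_0^2\,dx,\qquad\mathcal T=\int\chi x^\alpha(Lu,u)\,dx .$$
Then $\mathcal N+\mathcal T=\lambda^2+o(\lambda^2)$. Write $p=x^\alpha G$, where $G$ is the quadratic form in (2.3). For $\vartheta\in C_c^\infty(]0,x_0[)$, integration by parts gives
$$2\operatorname{Re}\int F\vartheta\bar u_x=\int\Big\{2\vartheta'x^\alpha\operatorname{Re}\big(G(du,dx)\bar u_x\big)-\partial_x(\vartheta x^\alpha G)(du,d\bar u)+\lambda^2\vartheta'|u|^2\Big\}.$$
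Take $\vartheta=x\chi(1-\chi_\delta)$, so that $|\vartheta|\le x$ and $|\vartheta'|\le C$. Letting $\delta\to0$, dominated convergence gives the same identity for $\vartheta=x\chi$. Its left side is $O(\|F\|\,|u|_a)=o(\lambda^2)$. Therefore
$$2\mathcal N-(1+\alpha)(\mathcal N+\mathcal T)+\lambda^2=o(\lambda^2),\qquad\text{that is,}\qquad\mathcal T=\Big(1-\frac\alpha2\Big)\lambda^2+o(\lambda^2).$$

*Step 2: the relevant tangential frequencies are $O(\lambda^{1+\sigma})$.* Let $\Lambda=K\lambda^{1+\sigma}$ with $K\ge1$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $0\le\psi\le1$ and $\psi=1$ on $[0,1]$. Put
$$\Pi=\psi(L/\Lambda^2),\qquad B=1-\Pi^2,\qquad w=\chi Bu\in V.$$
Then $(Lw,w)\ge\Lambda^2|w|_0^2$. So (2.2) with $\delta=1/\Lambda$ gives
$$\|w\|^2\le C\Lambda^{\alpha-2}\int x^\alpha\big(\Lambda^2|w|_0^2+|w_x|_0^2\big)\,dx\le C\Lambda^{\alpha-2}\lambda^2=CK^{\alpha-2},$$
with $C$ independent of $K$. Now test $Pu$ against $w$. The operator $B$ is nonnegative and uniformly bounded on $L^2(\Gamma)$ and $H^1(\Gamma)$. Hence
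$$\int\chi x^\alpha(Lu,Bu)\,dx\le\|Pu\|\,\|w\|+o(\lambda^2)\le CK^{\alpha/2-1}\lambda^2+o(\lambda^2).$$
By Step 1, we can fix $K$ so that, for some $c>0$ and all large $\lambda$,
$$\int\chi x^\alpha(L\Pi u,\Pi u)\,dx\ge c\lambda^2 .\tag{3.13}$$

*Step 3: a positive commutator.* Let $g_t$ be the geodesic flow on $S^*\Gamma$, and set
$$e=\frac1S\int_0^S(S-t)\,\beta^2\circ g_t\,dt .$$
The derivative of $e$ along the flow equals the mean of $\beta^2$ minus $\beta^2$, so it is at least $1-\beta^2$. Let $A_0$ be a symmetric pseudodifferential operator of order $1$ on $\Gamma$ with principal symbol $|\eta|_h\,e(y,\eta/|\eta|_h)$. The principal symbol of $i[L,A_0]+2\beta L\beta$ is at least $2|\eta|_h^2$. Gårding's inequality gives
$$(i[L,A_0]v,v)\ge(Lv,v)-C|\beta v|_1^2-C|v|_0^2 .$$

Set $A=\Pi A_0\Pi$. As $\Lambda$ varies, $\Pi$ stays in a bounded subset of $\Psi^0_{1,0}(\Gamma)$ [26, Ch. XII]. Thus $A$ stays in a bounded subset of $\Psi^1_{1,0}(\Gamma)$, and $|\beta\Pi v|_1\le C|\beta v|_1+C|v|_0$. Also $A=O(\Lambda)$ on $L^2(\Gamma)$ and $[L,A]=\Pi[L,A_0]\Pi$. Therefore (3.8) gives
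$$2\operatorname{Im}e_x(u,Au)\ge(L\Pi u,\Pi u)-C|\beta u|_1^2-C|u|_0^2-Cx\big(|u_x|_0^2+|u|_1^2\big).$$
Insert this in (3.7). The last term of (3.7) is at most $C\|u\|^2_{H^1(\operatorname{supp}\chi')}=o(\lambda^2)$. By (3.11), (3.12) and (3.13),
$$\operatorname{Im}\int\chi F\,\overline{Au}\ge\frac c2\lambda^2+o(\lambda^2).\tag{3.14}$$

*Step 4: the source terms.* The contribution of $f$ to the left side of (3.14) is $O(\Lambda\|f\|)=o(\lambda^2)$. The contribution of the damping is $-\epsilon\lambda\int\chi\operatorname{Re}(bu,Au)\,dx$.

Recall that $\dim\Gamma=N-1$. The kernel $k(y,y')$ of $A$ satisfies
$$|k(y,y')|\le C\min\{\operatorname{dist}(y,y')^{-N},\Lambda^N\}.$$
The first bound holds because $A$ is bounded in $\Psi^1_{1,0}$. The second follows from $\|\Pi\|_{L^2\to L^\infty}\le C\Lambda^{(N-1)/2}$.

For fixed $x$, the operator $\frac12(Ab+bA)-\sqrt b\,A\sqrt b$ has kernel $\frac12k(y,y')\big(\sqrt{b(x,y)}-\sqrt{b(x,y')}\big)^2$. Since $b$ is Lipschitz, this is bounded by $C|k(y,y')|\operatorname{dist}(y,y')$. By Schur's test the operator is $O(\log\Lambda)$, so
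$$|\operatorname{Re}(bu,Au)|\le C\Lambda|\sqrt b\,u|_0^2+C\log\Lambda\,|u|_0^2 .$$
By (3.10), the damping contributes at most $C\Lambda\|f\|+C\lambda\log\Lambda=o(\lambda^2)$. This contradicts (3.14). ∎

### 3.4 Failure of observability

We now construct edge waves near any boundary point.

**Proposition 3.6.** *Assume (B), and let $\mathcal U$ be a neighbourhood in $\overline\Omega$ of a point $y_0\in\Gamma$. For every large $\lambda$ there is $v\in D(P)$ such that*
$$\operatorname{supp}v\subset\mathcal U,\qquad\|v\|=1,\qquad\|(P-\lambda^2)v\|\le C\lambda^{1-\sigma}.$$

*Proof.* By (2.2), the Friedrichs realization of $-\partial_XX^\alpha\partial_X+X^\alpha$ on $L^2(0,\infty)$ has compact resolvent. Let $\psi$ be an eigenfunction, with eigenvalue $\mu_0>0$. Test its equation against $e^{\min(X,M)}\psi$ and let $M\to\infty$. This shows that $\psi$ and $X^{\alpha/2}\psi'$ belong to $L^2(e^XdX)$. Also $(X^\alpha\psi')'=(X^\alpha-\mu_0)\psi$.

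Choose a smooth function $\varphi$ near $y_0$ with $|d\varphi|_h=1$. Choose a cut-off $\chi(x)\beta(y)$ supported in $\mathcal U$, with $\beta\not\equiv0$ supported where $\varphi$ is defined. Define $k$ by $\mu_0k^{2-\alpha}=\lambda^2$ and put
$$v=\chi(x)\,\psi(kx)\,\beta(y)\,e^{ik\varphi(y)}\in V .$$
Then $\|v\|\asymp k^{-1/2}$ and $L(\beta e^{ik\varphi})=k^2\beta e^{ik\varphi}+O(k)$. Compute $Pv$ from (2.4). The terms of size $k^{2-\alpha}$ add up to $\lambda^2v$. Every other term contains an extra factor $x=X/k$ or one derivative fewer. With $X=kx$, we get
$$|(P-\lambda^2)v|\le Ck^{1-\alpha}(1+X)^3\big(|\psi(X)|+X^{\alpha/2}|\psi'(X)|\big).$$
So $v\in D(P)$ and $\|(P-\lambda^2)v\|\le Ck^{1-\alpha}\|v\|$. Finally $k^{1-\alpha}\asymp\lambda^2/k\asymp\lambda^{1-\sigma}$. ∎

The next example follows the method of [7, 29]. It shows that the exponent in (3.1) is sharp.

**Example 3.7.** Let $\Omega$ be the unit ball, let $a$ be radial and satisfy (B), and let $\omega\Subset\Omega$. The products of radial functions with a fixed real spherical harmonic of degree $k$ form a reducing subspace for $P$. Let $\phi_k$ be the normalized ground state in this subspace and $\lambda_k^2$ its eigenvalue. The $\phi_k$ are orthogonal, so $\lambda_k\to\infty$. A test function supported in $\{1/k<d<2/k\}$ gives $\lambda_k^2\le Ck^{2-\alpha}$.

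Choose $\delta>0$ with $\omega\subset\{d>2\delta\}$ and put $\varphi=\frac k2(d-\delta)_+$. Then
$$k^2\int ae^{2\varphi}\phi_k^2\le\int a|\nabla(e^\varphi\phi_k)|^2=\int\big(\lambda_k^2+a|\nabla\varphi|^2\big)e^{2\varphi}\phi_k^2 .$$
Since $|\nabla\varphi|\le k/2$ and $\lambda_k^2=o(k^2)$, we get $\int_{d>\delta}e^{2\varphi}\phi_k^2\le1$ for large $k$. Hence
$$\|\phi_k\|_{L^2(\omega)}\le e^{-\delta k/2}\le\exp\big(-c\lambda_k^{2/(2-\alpha)}\big).\tag{3.15}$$

### 3.5 Blow-up of the observability time

**Theorem 3.8.** *Assume (B), and let $\omega\subset\overline\Omega$ be relatively open.*

*(i) If $\omega$ satisfies (G1) and (G2), there is $C>0$ such that, for all $\lambda\ge1$ and $T\ge C\lambda^\sigma$, every solution of (1.1) with data in $V_\lambda\times V_\lambda$ satisfies*
$$E_u\le\frac CT\int_0^T\!\!\int_\omega|u_t|^2 .\tag{3.16}$$

*(ii) If $\Gamma\not\subset\overline\omega$, then for every large $\lambda$ there is a solution with data in $V_\lambda\times V_\lambda$ and $E_u>0$ such that, for all $T>0$,*
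$$\frac1T\int_0^T\!\!\int_\omega|u_t|^2\le C(1+T)^2\lambda^{-2\sigma}E_u .$$
*Thus (1.1) is not observable from $\omega$ in any time, and (3.16) with a fixed constant requires $T\ge c\lambda^\sigma$ for large $\lambda$.*

*Proof.* (i) Write $u_t=v_++v_-$ with $v_\pm(t)=e^{\pm it\sqrt P}v_\pm(0)$ and $v_-\perp\ker P$. Then $E_u\asymp\|v_+\|^2+\|v_-\|^2$. We claim that, for $\mu\in\mathbb R$ and $w_\pm\in V_\lambda$ with $w_-\perp\ker P$,
$$\|w_+\|+\|w_-\|\le C\lambda^\sigma\big(\|(\sqrt P-\mu)w_+\|+\|(\sqrt P+\mu)w_-\|\big)+C\|w_++w_-\|_{L^2(\omega)}.\tag{3.17}$$
This is clear if $|\mu|\ge2\lambda$, so let $|\mu|<2\lambda$. Let $\lambda_*^2$ be the first positive eigenvalue of $P$.

Suppose that $\mu\ge-\lambda_*/2$. Then $\|w_-\|\le C\|(\sqrt P+\mu)w_-\|$. The projection $w'$ of $w_+$ on $V_{2|\mu|+2}$ satisfies
$$\|w_+-w'\|+(1+|\mu|)^{-1}\|(P-\mu^2)w'\|\le C\|(\sqrt P-\mu)w_+\| .$$
If $|\mu|\ge1$, apply (3.6) to $w'$, with $\epsilon=0$ and a Lipschitz $b$ such that $\{b>0\}=\omega$. If $|\mu|<1$, apply Corollary 3.3 instead. This gives (3.17). When $\mu<-\lambda_*/2$, exchange the roles of $w_+$ and $w_-$.

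Following [10], we apply (3.17) to the Fourier transforms in time of $\varphi(t/T)v_\pm(t)$, where $0\ne\varphi\in C_c^\infty(]0,1[)$. Plancherel's theorem gives
$$TE_u\le C\lambda^{2\sigma}T^{-1}E_u+C\int_0^T\!\!\int_\omega|u_t|^2,$$
and (3.16) follows.

(ii) Apply Proposition 3.6 at the frequency $\mu=\lambda/2$, with $\mathcal U\cap\omega=\emptyset$. The projection $w$ of $v$ on $V_\lambda$ satisfies $\|v-w\|\le C\lambda^{-1-\sigma}$ and $\|(\sqrt P-\mu)w\|\le C\lambda^{-\sigma}$. The solution $u=e^{it\sqrt P}w$ has $E_u\asymp\lambda^2$, and
$$\|u_t(t)-i\mu e^{it\mu}v\|\le C(1+t)\lambda^{1-\sigma}.$$
Since $v$ vanishes on $\omega$, the conclusion follows. ∎

### 3.6 Controllability

By the HUM duality, Theorem 3.8 has the following meaning for the equation $u_{tt}+Pu=\mathbf 1_\omega f$. If $\Gamma\not\subset\overline\omega$, exact controllability in $\mathcal H$ with $f\in L^2$ fails in every time. Under (G1) and (G2), all frequencies up to $\lambda$ can be driven to rest in time $T=C\lambda^\sigma$, with $\|f\|_{L^2}^2\le CT^{-1}E_u(0)$.

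For the parabolic equation no geometric condition is needed.

**Theorem 3.9.** *Assume (A) with $\alpha<1$, which holds for a suitable $\alpha$ if $\mu_a<1$. Let $\omega\subset\Omega$ be open and nonempty. For every $T>0$ and $w_0\in L^2(\Omega)$ there is $f\in L^2(]0,T[\times\omega)$ such that the solution of*
$$w_t+Pw=\mathbf 1_\omega f,\qquad w(0)=w_0,$$
*satisfies $w(T)=0$, and $\|f\|_{L^2}\le C\exp\big(CT^{-1/(1-\alpha)}\big)\|w_0\|$.*

*Proof.* We use the Lebeau–Robbiano method in the form of [22]. If a spectral inequality holds with constant $Ce^{C\mu^\gamma}$ on the spectral subspaces $\{P\le\mu\}$, and $\gamma<1$, then null controllability holds in any time with cost $C\exp(CT^{-\gamma/(1-\gamma)})$. Theorem 3.1 provides this inequality with $\gamma=1/(2-\alpha)$. ∎

**Example 3.10.** The condition $\alpha<1$ cannot be relaxed. Null controllability is equivalent to the inequality $\|w(T)\|^2\le C\int_0^T\!\int_\omega|w|^2$ for solutions of $w_t+Pw=0$. For $\alpha>1$, (3.15) shows that $e^{-t\lambda_k^2}\phi_k$ violates it for every $T$.

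For $\alpha=1$, take $a=1-|z|^2$ in the unit ball and $\omega\subset\{z_1<0\}$. The functions
$$w_k=\exp\big(ke^{-2t}(z_1+iz_2)\big)$$
are harmonic in $z$, so $Pw_k=2z\cdot\nabla w_k=-\partial_tw_k$. They are bounded by $1$ on $\omega$, while $\|w_k(T)\|\to\infty$. This holomorphic obstruction is of the type found by Koenig [17] for the Grushin equation.

## 4. Stabilization

### 4.1 Well-posedness

Assume (A). Let $b\in C(\overline\Omega)$ be nonnegative and not identically zero, and set $\omega=\{b>0\}$. The operator
$$\mathcal A(u,v)=(v,-Pu-bv),\qquad D(\mathcal A)=(D(P)/\ker P)\times V,$$
is a bounded dissipative perturbation of the generator of (1.1). So it has compact resolvent and generates a contraction semigroup on $\mathcal H$, which solves (1.2). We measure the decay by
$$\mathcal D(t)=\sup\big\{\|e^{t\mathcal A}\mathbf u\|_{\mathcal H}:\ \|\mathbf u\|_{\mathcal H}+\|\mathcal A\mathbf u\|_{\mathcal H}\le1\big\}.$$
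Thus $\frac12\mathcal D(t)^2$ is the optimal decay rate of the energy for data in $D(\mathcal A)$.

If $(u,v)$ is an eigenvector of $\mathcal A$ with eigenvalue $i\lambda\in i\mathbb R$, then $bv=0$ and $Pv=\lambda^2v$. Corollary 3.3 gives $v=0$, and then $Pu=0$. Hence $\mathcal A$ has no spectrum on $i\mathbb R$. Likewise $P_\lambda=P-\lambda^2+i\lambda b$ is invertible for real $\lambda\ne0$. We put $\mathfrak r(\lambda)=\|P_\lambda^{-1}\|_{L^2\to L^2}$, an even function of $\lambda$.

The next lemma is standard (compare [3]).

**Lemma 4.1.** *Let $\lambda\ge1$.*

*(a) If $\|u\|\le M\|P_\lambda u\|+M'\|\sqrt b\,u\|$ on $D(P)$, then $\mathfrak r(\lambda)\le2M+M'^2/\lambda$.*

*(b) $\|(\mathcal A\mp i\lambda)^{-1}\|\le C(1+\lambda\,\mathfrak r(\lambda))$.*

*(c) If $\|v\|=1$ and $\|P_\lambda v\|\le\varepsilon\lambda$ with $0<\varepsilon\le1$, then $\|e^{t\mathcal A}\|\ge1-\varepsilon t$ and $\mathcal D\big(\frac1{2\varepsilon}\big)\ge\frac1{6\lambda}$.*

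*Proof.* Part (a) follows from $\lambda\|\sqrt b\,u\|^2\le\|P_\lambda u\|\,\|u\|$.

For (b), let $(i\lambda-\mathcal A)(u,v)=(f,g)$. Then $P_\lambda v=i\lambda g-Pf$ in $V'$. The energy identity for $P_\lambda^*$ and duality give $\|P_\lambda^{-1}\|_{V'\to L^2}\le C(1+\lambda\mathfrak r)$, which bounds $\|v\|$. Testing the equation against $v$ gives $|v|_a\le C\lambda(\|v\|+\|g\|)+C|f|_a$. Finally $\lambda|u|_a\le|v|_a+|f|_a$. The other sign follows by conjugation.

For (c), let $\mathbf v=(v,i\lambda v)$. Then $\|(\mathcal A-i\lambda)\mathbf v\|_{\mathcal H}\le\varepsilon\|\mathbf v\|_{\mathcal H}$. Duhamel's formula gives $\|e^{t\mathcal A}\mathbf v\|_{\mathcal H}\ge(1-\varepsilon t)\|\mathbf v\|_{\mathcal H}$, and $\|\mathbf v\|_{\mathcal H}+\|\mathcal A\mathbf v\|_{\mathcal H}\le3\lambda\|\mathbf v\|_{\mathcal H}$. ∎

### 4.2 Stability analysis

We use three known facts about a contraction semigroup on a Hilbert space whose generator has no imaginary spectrum. For real $\lambda$ with $|\lambda|\ge1$:

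- if $\|(\mathcal A-i\lambda)^{-1}\|\le C$, the semigroup is exponentially stable [23];
- if $\|(\mathcal A-i\lambda)^{-1}\|\le C|\lambda|^k$, then $\mathcal D(t)=O(t^{-1/k})$ [8];
- if $\|(\mathcal A-i\lambda)^{-1}\|\le Ce^{C|\lambda|^k}$, then $\mathcal D(t)=O((\log t)^{-1/k})$ [6].

**Theorem 4.2.**

*(i) Assume (B). The energy of (1.2) decays exponentially, uniformly on $\mathcal H$, if and only if $\Gamma\subset\omega$ and $\omega$ satisfies (G1).*

*(ii) Assume (B). If $b$ is Lipschitz and $\omega$ satisfies (G1) and (G2), then*
$$\mathcal D(t)\le Ct^{-(2-\alpha)/\alpha}\qquad(t\ge1).$$
*For every $b$ with $\Gamma\not\subset\operatorname{supp}b$, we have $\mathcal D(t)\ge ct^{-(2-\alpha)/\alpha}$ for all large $t$.*

*(iii) Assume only (A). For every $b$,*
$$\mathcal D(t)\le C(\log t)^{-(2-\alpha)/2}\qquad(t\ge2).$$
*If $\Omega$ is a ball, $a$ is radial and satisfies (B), and $\operatorname{supp}b\subset\Omega$, then $\limsup_{t\to\infty}(\log t)^{(2-\alpha)/2}\mathcal D(t)>0$.*

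*Proof.* (i) Suppose that $\Gamma\subset\omega$ and (G1) holds. If $\lambda\,\mathfrak r(\lambda)$ were unbounded, there would be a sequence with $\lambda\to\infty$, $\|u\|=1$ and $\|P_\lambda u\|=o(\lambda)$. Then $\|\sqrt b\,u\|\to0$, so $u\to0$ in $L^2$ near $\Gamma$ and $\|(P-\lambda^2)u\|=o(\lambda)$. Lemma 3.5 gives $u\to0$ in $L^2_{\rm loc}(\Omega)$, a contradiction. Exponential stability follows from Lemma 4.1(b).

Conversely, suppose that $b(y_0)=0$ for some $y_0\in\Gamma$. Given $\varepsilon>0$, apply Proposition 3.6 in a neighbourhood of $y_0$ where $b\le\varepsilon/2$. For large $\lambda$ we get $\|P_\lambda v\|\le\varepsilon\lambda$. By Lemma 4.1(c), $\|e^{t\mathcal A}\|=1$ for all $t$.

Suppose next that $\Gamma\subset\omega$ and some ray avoids $\omega$. This ray stays in a compact subset of $\Omega$, where the equation is smooth and nondegenerate, and $b$ vanishes along it. On any bounded time interval, Gaussian beams [24] give approximate solutions of (1.1) of unit energy that concentrate on the ray. By continuity of $b$, they also solve (1.2) up to errors tending to zero in $L^2$. Again $\|e^{t\mathcal A}\|=1$ for all $t$.

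(ii) Theorem 3.4 with $\epsilon=1$ and Lemma 4.1(a) give $\mathfrak r(\lambda)\le C\lambda^{\sigma-1}$. Hence $\|(\mathcal A-i\lambda)^{-1}\|\le C|\lambda|^\sigma$ and $\mathcal D(t)\le Ct^{-1/\sigma}$. For the lower bound, apply Proposition 3.6 with $\mathcal U\cap\operatorname{supp}b=\emptyset$. Then Lemma 4.1(c) applies with $\varepsilon=C\lambda^{-\sigma}$ for every large $\lambda$.

(iii) Apply Corollary 3.3 on an open set where $b$ is bounded below by a positive constant. This gives the hypothesis of Lemma 4.1(a) with $M$ and $M'$ at most $Ce^{C\lambda^{1+\sigma}}$. Hence $\|(\mathcal A-i\lambda)^{-1}\|\le Ce^{C|\lambda|^{1+\sigma}}$, which gives the upper bound. In the ball, (3.15) allows us to apply Lemma 4.1(c) to $v=\phi_k$ with $\varepsilon_k=C\exp(-c\lambda_k^{1+\sigma})$. At $t_k=1/(2\varepsilon_k)$ we obtain
$$\mathcal D(t_k)\ge\frac1{6\lambda_k}\ge c(\log t_k)^{-1/(1+\sigma)}.$$
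∎

**Remark 4.3.** By Haraux's equivalence between exponential stability and observability [15], the condition in (i) also characterizes exact controllability, in some time, by controls of the form $\sqrt b\,f$. In (ii), conditions (G1) and (G2) are proved to be sufficient, and we do not claim that they are necessary for this rate. The lower bounds in (ii) and Theorem 3.8 hold in every domain, whereas the sharpness of (iii), Theorem 3.1 and Theorem 3.9 is established in the ball.
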